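\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Images of multilinear polynomials]{The images of multilinear
polynomials on $2\times 2$ matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a quadratically closed field. Kanel-Belov, Malev and Rowen
proved that the values of a multilinear polynomial on $M_2(K)$ form
one of four vector spaces: zero, the scalars, $sl_2(K)$, or $M_2(K)$.
We give a short proof which needs only linear algebra and the
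discriminant of a binary quadratic form. A separate final section
extends the theorem to every field.
\end{abstract}

\maketitle

\section{Introduction}

Several classical results on matrix algebras describe the values of a
non-commutative polynomial. Albert and Muckenhoupt \cite{AM} showed
that the values of $x_1x_2-x_2x_1$ are exactly the matrices of trace
zero, while Formanek \cite{F} and Razmyslov \cite{Ra} found
polynomials whose values are exactly the scalars. A question of L'vov
\cite[Problem 1.98]{Dn}, also attributed to Kaplansky, has led to the
following conjecture.

\begin{conjecture}\label{conj}
The image of a multilinear polynomial on $M_n(K)$ is one of $\{0\}$,
$K$, $sl_n(K)$ and $M_n(K)$.
\end{conjecture}

Kanel-Belov, Malev and Rowen \cite{KMR} proved this for $n=2$ over
quadratically closed fields. Malev \cite{M1} then treated
$M_2(\mathbb R)$, and showed that over any field the image on $M_2(K)$
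is $\{0\}$ or $K$, or contains $sl_2(K)$. He also proved the analogue
for Hamilton's quaternions \cite{M2}. Over $\mathbb C$, Vitas settled
the conjecture in degree three \cite{V1}, and for $n$ large relative
to the degree \cite{V2}. Surveys may be found in \cite{KMRY,BM}.

The purpose of this note is to give a simple proof of the main theorem
of \cite{KMR}. We call $K$ \emph{quadratically closed} if every
quadratic polynomial over $K$ has a root in $K$. (The definition in
\cite{KMR} asks for roots in all degrees up to $2\deg p$, so it
implies this one.)

\begin{theorem}[{\cite[Theorem 2]{KMR}}]\label{main}
Over a quadratically closed field $K$ of any characteristic, the image
of a multilinear polynomial $p$ on $M_2(K)$ is one of $\{0\}$, $K$,
$sl_2(K)$ and $M_2(K)$.
\end{theorem}

The proof in \cite{KMR}, which is also the one presented in
\cite{KMRY}, first obtains the diagonalizable matrices. Its hardest
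part is to reach the Jordan blocks with nonzero eigenvalue. This takes
two separate arguments according to the characteristic, and relies on
Amitsur's theorem on generic matrices, a factorization of the
discriminant of $p$, and Donkin's theorem on matrix invariants.

None of these tools is needed here. We start from Malev's observation
\cite{M1} that the plane $\langle e_{12},e_{21}\rangle$ can be swept
out by varying a single argument of $p$. The new step,
Lemma~\ref{move}, is to move this whole plane out of $sl_2(K)$. The
determinant on the plane has two simple zeros, and simple zeros
survive a generic perturbation. This yields every non-scalar matrix of
nonzero trace at once, diagonalizable or not, in any characteristic.
Lemmas \ref{plane}--\ref{sl2} are essentially contained in
\cite{KMR,M1}; we prove them in full, so that no outside result is
used.

The proof of Theorem~\ref{main} is complete at the end of
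\S\ref{images}. In \S\ref{arbitrary}, which is not needed for it, we
remove the hypothesis on the field.

\begin{theorem}\label{all}
The conclusion of Theorem~\ref{main} holds over every field $K$.
\end{theorem}

To our knowledge Theorem~\ref{all} is new; the recent account
\cite{CM2} records the case $n=2$ for quadratically closed fields and
for $\mathbb R$.

\section{Definitions and basic preliminaries}\label{prelim}

Throughout, $K$ is a field and
$$p=\sum_{\sigma\in S_m}\lambda_\sigma x_{\sigma(1)}\cdots
x_{\sigma(m)},\qquad \lambda_\sigma\in K,$$
is a \emph{multilinear} polynomial. Its \emph{image} $\Image p$ is the
set of its values on $M_2(K)$. We identify $K$ with the scalar
matrices, and write $sl_2(K)$ for the matrices of trace zero,
$e_{\mu\nu}$ for the matrix units, and $\langle\ \rangle$ for the
linear span. The notation $\tr p\ne0$ means that some value of $p$ has
nonzero trace.

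\begin{rem}\label{cone}
The set $\Image p$ is closed under scalar multiplication (rescale one
argument) and under conjugation (conjugate all the arguments). A
non-scalar $2\times2$ matrix $X$ has a cyclic vector, so it is
conjugate to
$$\begin{pmatrix}0&1\\-\det X&\tr X\end{pmatrix}.$$
Thus non-scalar matrices with the same trace and determinant are
conjugate.
\end{rem}

\begin{rem}\label{generic}
A quadratically closed field is infinite, because $t\mapsto t^2-t$ is
surjective but not injective. Over such a field, therefore, finitely
many nonzero polynomials are simultaneously nonzero at some point.
\end{rem}

\begin{definition}
The \emph{distance} between two $m$-tuples $a,b$ is the number of
positions in which they differ. A \emph{mixture} of $a$ and $b$ is a
tuple whose $r$th entry is $a_r$ or $b_r$ for each $r$. It is
\emph{proper} if it is neither $a$ nor $b$.
\end{definition}

\begin{lemma}[{cf.~\cite[Lemma 3]{M1}}]\label{plane}
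Let $f\colon V_1\times\dots\times V_m\to V$ be multilinear. If $f$
takes two linearly independent values, then all its arguments but one
can be fixed so that the resulting linear map has rank at least $2$.
Consequently, the image of any multilinear map into a two-dimensional
space is a subspace.
\end{lemma}

\begin{proof}
Choose $a,b$ at minimal distance with $f(a),f(b)$ independent; say
they differ in positions $1,\dots,l$. A proper mixture is at distance
less than $l$ from both $a$ and $b$. Its value is therefore a multiple
of both $f(a)$ and $f(b)$, and so is zero. Expanding, we get
\begin{equation}\label{mix}
f(sa_1+tb_1,\,a_2+b_2,\dots,a_l+b_l,\,a_{l+1},\dots,a_m)=sf(a)+tf(b).
\end{equation}
If there are no two independent values, the image is $\{0\}$ or a
line.
\end{proof}

\section{Images of polynomials}\label{images}

\subsection{Trace zero matrices and scalars}

In this subsection $K$ is arbitrary. Put $w=e_{12}+e_{21}$ and
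$D=\langle e_{11},e_{22}\rangle$. Then
$Dw=\langle e_{12},e_{21}\rangle$, and $M_2(K)=D\oplus Dw$ is a
$\mathbb Z/2$-grading. A \emph{box} is a product
$V_1\times\dots\times V_m$ in which each $V_r$ is $D$ or $Dw$. Every
tuple of matrix units lies in a box. The next two lemmas follow
\cite[Lemmas 4 and 8]{KMR} and \cite{M1}; for the graded point of view
see also \cite{CM1}.

\begin{lemma}\label{box}
\leavevmode
\begin{enumerate}
\item The value of $p$ at a tuple of matrix units is diagonal, or is a
multiple of $e_{12}$ or of $e_{21}$.
\item The image of a box is a subspace of $D$ or of $Dw$, and is
stable under conjugation by $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), grade $M_2(K)$ by $\deg e_{\mu\nu}=\nu-\mu\in\mathbb Z$. All
monomials of $p$ then land in the same homogeneous component. In the
same way $p$ maps a box into $D$ or into $Dw$, so the image of the box
is a subspace by Lemma~\ref{plane}. Conjugation by $w$ preserves the
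box, and hence its image.
\end{proof}

\begin{lemma}\label{sl2}
Suppose that $p$ takes a non-scalar value.
\begin{enumerate}
\item After renumbering the variables, there are $x,y\in M_2(K)$ and
$c\in M_2(K)^{m-1}$ with $p(x,c)=e_{12}$ and $p(y,c)=e_{21}$.
\item If $\tr p\neq0$, then $K\subseteq\Image p$.
\item $sl_2(K)\subseteq\Image p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity, a linear form which is nonzero at some value of $p$
is nonzero at a value taken on matrix units. We use this in each part.

(i) By Remark~\ref{cone}, some value has nonzero $(1,2)$-entry. By
Lemma~\ref{box}(i), some tuple of matrix units therefore gives a
nonzero multiple of $e_{12}$. The image of its box lies in $Dw$ and
also contains $we_{12}w^{-1}=e_{21}$. Apply Lemma~\ref{plane} to this
box.

(ii) Some tuple of matrix units gives a matrix $A$ of nonzero trace,
necessarily diagonal. The image of its box contains
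$A+wAw^{-1}=(\tr A)I$.

(iii) By (i), $Dw\subseteq\Image p$, so Remark~\ref{cone} gives all
non-scalar matrices of trace zero. In view of (ii), it remains to find
a nonzero scalar value when $\Char K=2$ and all values have trace
zero. In that case $I+e_{12}$ is among the values just found. So some
tuple of matrix units gives a matrix with nonzero $(1,1)$-entry. This
matrix is diagonal of trace zero, hence scalar.
\end{proof}

\subsection{Matrices of nonzero trace}

Lines in $\Image p$ were used in \cite[Lemma 7]{KMR} to prescribe the
ratio of the eigenvalues, and individual values of trace zero were
perturbed in \cite[\S4]{M1} in order to apply the intermediate value
theorem over $\mathbb R$. Here we perturb the plane of
Lemma~\ref{sl2}(i).

\begin{lemma}\label{move}
Suppose that $K$ is quadratically closed, that $p$ takes a non-scalar
value, and that $\tr p\ne0$. Then $\Image p$ contains every non-scalar
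matrix $X$ of nonzero trace.
\end{lemma}

\begin{proof}
We may assume $\tr X=1$. For $x,y\in M_2(K)$ and $c\in M_2(K)^{m-1}$,
put $A=p(x,c)$, $B=p(y,c)$, and
$$Q(s,t)=\det(sA+tB)-(\det X)\bigl(\tr(sA+tB)\bigr)^2
=\alpha s^2+\beta st+\gamma t^2.$$
Consider the following three polynomials in the entries of $x,y,c$:
$$\beta^2-4\alpha\gamma,\qquad A_{12}B_{21}-A_{21}B_{12},\qquad
\tr A.$$
At the point given by Lemma~\ref{sl2}(i) we have $A=e_{12}$,
$B=e_{21}$ and $Q=-st$, so the first two take the value $1$. The third
is a nonzero polynomial since $\tr p\neq0$. By Remark~\ref{generic} we
can fix $x,y,c$ at which all three are nonzero.

As $K$ is quadratically closed and $\beta^2-4\alpha\gamma\ne0$, the
form $Q$ has two linearly independent zeros in $K^2$. The nonzero
linear form $s\tr A+t\tr B$ cannot vanish at both. Rescaling one of
them, we get a zero $(s,t)$ of $Q$ for which
$$Y=sA+tB=p(sx+ty,c)$$
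has trace $1$. Now $Q(s,t)=0$ says that $\det Y=\det X$. Moreover $Y$
is not diagonal, because $A_{12}B_{21}-A_{21}B_{12}\ne0$. By
Remark~\ref{cone}, $X$ is conjugate to $Y$ and lies in $\Image p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If all values are scalar, then $\Image p$ is $\{0\}$ or $K$. Otherwise
$sl_2(K)\subseteq\Image p$ by Lemma~\ref{sl2}(iii). Either equality
holds, or $\tr p\ne0$ and Lemmas \ref{sl2}(ii) and \ref{move} supply
all the remaining matrices.
\end{proof}

\section{Images over an arbitrary field}\label{arbitrary}

The hypothesis on $K$ entered only through Lemma~\ref{move}. To prove
Theorem~\ref{all} we therefore assume, for the rest of the paper, that
$p$ takes a non-scalar value and that $\tr p\neq0$. We must show that
every non-scalar matrix of nonzero trace is a value.

\subsection{Characteristic $2$}

\begin{lemma}\label{char2}
If $\Char K=2$, then $\Image p$ contains every matrix $X$ of nonzero
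trace.
\end{lemma}

\begin{proof}
Such a matrix is non-scalar, so by Remark~\ref{cone} we may take
$X=\left(\begin{smallmatrix}0&1\\ \delta&1\end{smallmatrix}\right)$.
Put $E=\langle I,X\rangle$ and
$v=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Then
$v^2=I$ and $vX=(X+I)v$. The map $Y\mapsto YX-XY$ is zero on $E$ and
is the identity on $Ev$. Hence $M_2(K)=E\oplus Ev$ is a
$\mathbb Z/2$-grading with $Ev\subseteq sl_2(K)$, and the proof of
Lemma~\ref{box}(ii) applies with $E,v$ in place of $D,w$. Some box for
this grading gives a value $A$ of nonzero trace, so
$A=\lambda I+\mu X$ with $\mu\ne0$. The image of that box is a
subspace containing $A$ and $A+vAv^{-1}=\mu I$. Thus it contains $X$.
\end{proof}

\subsection{Characteristic different from $2$}

From now on $\Char K\ne2$.

\begin{rem}\label{closest}
Let $S=S_1\times\dots\times S_m$, with $S_r\subseteq M_2(K)$, be a set
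on which each value of $p$ is scalar or has trace zero, and suppose
that nonzero values of both kinds occur. Choose $a,b\in S$ at minimal
distance such that $0\ne p(a)\in K$ and $0\ne p(b)\in sl_2(K)$. A
proper mixture with nonzero value could replace $a$ or $b$ and reduce
the distance. Hence all proper mixtures give zero, and \eqref{mix}
shows that $\langle I,p(b)\rangle\subseteq\Image p$.
\end{rem}

As in \cite{M2}, we evaluate $p$ on quaternion bases; the additional
point is that the basis may be varied. A \emph{frame} is a pair $i,j$
of anticommuting invertible matrices. Put $k=ij$. Conjugating by $i$
and $j$ shows that $1,i,j,k$ is a basis of $M_2(K)$ and that $i,j,k$
have trace zero; in particular their squares are scalar. Modulo
nonzero scalars, these four elements form a Klein four-group.

A \emph{pattern} is an $m$-tuple $u$ of the letters $1,i,j,k$. In any
frame,
$$p(u)=\Bigl(\sum_{\sigma}\pm\lambda_\sigma\Bigr)u_1\cdots u_m,$$
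where the signs depend only on which pairs of entries anticommute. We
say that $u$ has \emph{type} $q\in\{1,i,j,k\}$ if $p(u)$ is a nonzero
multiple of $q$. By the formula, the type does not depend on the
frame, and permuting the letters $i,j,k$ permutes the types in the
same way. Our assumptions on $p$ thus imply that all four types occur.

\begin{lemma}\label{semisimple}
If $N\in sl_2(K)$ is invertible, then
$\langle I,N\rangle\subseteq\Image p$.
\end{lemma}

\begin{proof}
After conjugation $N\in Dw$, so $i=N$, $j=e_{11}-e_{22}$ is a frame.
Apply Remark~\ref{closest} to the set of all patterns. Permuting the
letters in both $a$ and $b$, we may assume that $b$ has type $i$.
\end{proof}

\begin{lemma}\label{unipotent}
If $N\ne0$ is nilpotent and $\lambda\in K^*$, then
$\lambda I+N\in\Image p$.
\end{lemma}

\begin{proof}
By Remark~\ref{cone} it is enough to find one value of this form. By
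Lemma~\ref{move} we may assume that $K$ contains a non-square $d$.

The \emph{parity} of a pattern is the vector in $\{0,1\}^m$ with ones
at the positions of the letters $j,k$. Given a frame, put
$E=\langle1,i\rangle$, so that $Ej=\langle j,k\rangle$. The patterns
of parity $\zeta$ are then the basis tuples of the box
$\prod_r Ej^{\zeta_r}$.

Choose the parity $\varepsilon$ of a pattern of type $1$, and the
parity $\eta$ of a pattern of type $j$ or $k$, at minimal distance.
They are distinct, since $\varepsilon$ has an even number of ones and
$\eta$ an odd number. Say they differ in positions $1,\dots,l$. Call a
pattern \emph{admissible} if its parity is a mixture of $\varepsilon$
and $\eta$. Minimality gives:
\begin{equation}\label{corners}
\begin{gathered}
\text{admissible patterns of type $1$ have parity $\varepsilon$;}\\
\text{admissible patterns of type $j$ or $k$ have parity $\eta$.}
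\end{gathered}
\end{equation}
None of this depends on the frame. In any frame, the admissible
patterns are the basis tuples of
$$W=M_2(K)^l\times\prod_{r>l}Ej^{\varepsilon_r}.$$

CASE I: No admissible pattern has type $i$. Use the frame
$i=e_{11}-e_{22}$, $j=w$, for which $E=D$. By \eqref{corners}, $p$
maps the box of parity $\varepsilon$ into $K$, the box of parity
$\eta$ into $Dw$, and the other boxes in $W$ to zero. It is nonzero on
the first two. So Remark~\ref{closest} applies to the tuples of matrix
units in $W$. By Lemma~\ref{box}(i), the resulting $p(b)\in Dw$ is a
nonzero multiple of $e_{12}$ or $e_{21}$, and $I+p(b)$ is the required
value.

CASE II: Some admissible pattern has type $i$. Use the frame
$$i=\begin{pmatrix}0&d\\1&0\end{pmatrix},\qquad
j=\begin{pmatrix}0&d\\-1&0\end{pmatrix}.$$
Here $E$ is a field, and $j\pm i$ are nonzero nilpotent matrices. The
components of $p$ in $K$, $Ki$ and $Ej$ are three nonzero multilinear
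maps on $W$. Since $|K|\ge3$, no vector space over $K$ is a union of
three proper subspaces. We can therefore fix the arguments one at a
time, keeping all three maps nonzero, and so find $x\in W$ at which
none of them vanishes.

For $r\le l$ write $x_r=a_r+b_r$ with $a_r\in Ej^{\varepsilon_r}$ and
$b_r\in Ej^{\eta_r}$. By \eqref{corners},
\begin{equation}\label{family}
p(s_1a_1+b_1,\dots,s_la_l+b_l,x_{l+1},\dots,x_m)
=\tau s_1\cdots s_l\,I+G(s)\,i+hj,
\end{equation}
where $\tau\in K^*$, $h\in E^*$, and $G$ is a nonzero polynomial over
$K$ of degree at most one in each $s_r$. Also $G(0)=0$, since the
value at $s=0$ lies in $Ej$.

We may arrange that $h\in K^*$. Indeed, put $z=h^{-1}$ and
$\bar z=jzj^{-1}$, so that $z\bar z\in K^*$. Suppose a tuple has $n$
entries in $Ej$ and the rest in $E$. Multiplying those $n$ entries on
the left by $z$ multiplies every monomial of $p$ on the left by the
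same product $z\bar zz\cdots$ of $n$ factors. Do this to all the
$a_r,b_r$ and $x_{l+1},\dots,x_m$ that lie in $Ej$. Then $\tau$ and
the coefficients of $G$, which come from even $n$, are multiplied by
elements of $K^*$. The element $h$ comes from an odd $n$ and becomes
$(z\bar z)^{(n-1)/2}zh\in K^*$.

As $G$ is not constant, we may renumber so that $G=G_0+s_1G_1$, where
$G_0$ and $G_1\ne0$ do not involve $s_1$. Since $|K^*|\geq2$ and $G_1$
has degree at most one in each variable, we can choose
$s_2,\dots,s_l\in K^*$ at which $G_1$ is nonzero. At least one of the
two numbers $s_1=(\pm h-G_0)/G_1$ is nonzero. For this choice,
\eqref{family} equals $\tau s_1\cdots s_l\,I+h(j\pm i)$, which has the
required form.
\end{proof}

When $\Char K\ne2$, a non-scalar matrix of nonzero trace is
$\lambda I+N$, where $\lambda\neq0$ and $0\neq N\in sl_2(K)$ is
invertible or nilpotent. Thus Lemmas \ref{char2}, \ref{semisimple} and
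\ref{unipotent} replace Lemma~\ref{move} over any field, and
Theorem~\ref{all} is proved.

\end{document}
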